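\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of sharp $L^2$ estimates for wave equations]{A short proof of the sharp $L^2$ estimates for wave equations with non-integrable speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided $L^2$ estimate of Aslan and Chen for wave equations with a non-integrable time-dependent speed. When the Fourier multiplier is written in polar coordinates, the frequency derivative of its phase is determined by its amplitude through an exact identity. The amplitude estimate behind the upper bound therefore yields the lower bound as well. The argument needs symbol estimates for only two derivatives of the speed, instead of three. It applies at every time $t\geqslant1$, and it shows explicitly how the lower constant depends on the initial velocity.
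\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size in $L^2(\mb R^n)$, $n\geqslant1$, of the solution of
\begin{align}\label{eq:problem}
\begin{cases}
u_{tt}-a(t)^2\Delta u=0,&x\in\mb R^n,\ t>0,\\
u(0,x)=0,\ \ u_t(0,x)=u_1(x),&x\in\mb R^n.
\end{cases}
\end{align}
The speed $a$ is always assumed to be positive and non-integrable, so that the optical distance
\begin{align*}
\Lambda(t):=1+\int_0^ta(s)\dd s
\end{align*}
is an increasing bijection from $[0,+\infty)$ onto $[1,+\infty)$. We take $u_1\in L^2\cap L^1$ and write $P_{u_1}:=\int_{\mb R^n}u_1(x)\dd x$.

When $a$ is constant and $P_{u_1}\neq0$, the norm $\|u(t,\cdot)\|_{L^2}$ has order $t^{1/2}$ for $n=1$, order $(\ln t)^{1/2}$ for $n=2$, and order $1$ for $n\geqslant3$. See \cite{Ikehata,Chen-Ikehata} for weighted data, \cite{Chen-Takeda,Takeda} for data in $L^2\cap L^1$, and \cite{Kumar-Majdoub} for the exact leading constants. For variable speeds there is an extensive theory of energy estimates \cite{Hirosawa,Hirosawa-Wirth,GG-energy} and of dispersive estimates \cite{Reissig-Yagdjian,Reissig-Smith}.

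The order of the displacement for a general class of speeds was found by Aslan and Chen \cite{AC}. It is
\begin{align*}
\ml G_{a,n}(t):=\left[\frac{t^2}{\Lambda(t)^{n}}+\frac{\ml Q_{a,n}(t)}{a(t)}\right]^{\frac12},
\ \ \mbox{where}\ \
\ml Q_{a,n}(t):=\int_0^t\frac{(1+s)^2a(s)^2}{\Lambda(s)^{n+1}}\dd s.
\end{align*}
Their hypotheses are a weighted Poincar\'e inequality and a family of symbol estimates.

\begin{assumption}
With a constant $C$ independent of $T>0$ and of $\varphi\in H_0^1(0,T)$,
\begin{align}\label{eq:A1}
\int_0^Ta(s)^2|\varphi(s)|^2\dd s\leqslant C\Lambda(T)^2\int_0^T|\varphi'(s)|^2\dd s.\tag{$\mathrm A_1$}
\end{align}
\end{assumption}

\begin{assumption}
The speed is of class $\ml C^m$ on $[0,+\infty)$, and
\begin{align}\label{eq:A2}
|a^{(k)}(t)|\leqslant Ca(t)\left(\frac{a(t)}{\Lambda(t)}\right)^k\ \ \mbox{for}\ \ 1\leqslant k\leqslant m\ \ \mbox{and}\ \ t\geqslant0.\tag{$\mathrm A_{2,m}$}
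\end{align}
\end{assumption}

In \cite[Theorems~2.1 and~2.2]{AC}, the upper bound of order $\ml G_{a,n}$ is proved with $m=2$, and the lower bound with $m=3$. The lower bound is the harder one, because the Fourier multiplier oscillates. Its proof in \cite[Section~4]{AC}, the only one we know of, follows the frequency derivative of a vector amplitude through every stage of the evolution. It differentiates a Volterra equation, then the data on the boundary between two zones, and then a transfer matrix, which is where $a'''$ enters. An integration by parts with a large parameter controls the oscillation, and two omitted frequency ranges are recovered afterwards.

We replace these steps with one identity. If $F$ is the squared amplitude and $\theta$ the phase of the multiplier at frequency $r$, as defined in \eqref{eq:polar}, then
\begin{align}\label{eq:key}
F(t,r)\,\partial_r\theta(t,r)=\int_0^ta(s)F(s,r)\dd s.
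\end{align}
The proof of the upper bound shows that $F$ is constant in time up to bounded factors in the hyperbolic zone, and \eqref{eq:key} then leads to $\partial_r\theta\approx\Lambda(t)$. So the phase can be used as the variable of integration, and the lower bound comes down to the mean value of $\sin^2$ over an interval. The low-frequency analysis is also shorter. One test function in \eqref{eq:A1} and one integration of the equation give all that both bounds require.

The tools are classical. Polar coordinates for second-order equations are due to Pr\"ufer \cite{Pruefer}; see \cite{KLS} for modified versions, and \cite{GG-resonance,Hirosawa-Nakajima} for their use in energy estimates for damped waves. Identity \eqref{eq:key} is a form of the standard formula for the derivative of a Pr\"ufer angle in the spectral parameter. Its discrete analogue is used in \cite[Section~6]{Last-Simon} to bound the spacing of zeros of orthogonal polynomials. What is new here is its application to the lower bound for \eqref{eq:problem}. From \cite{AC} we keep the zones and the entrance time, the normalization of the micro-energy, the time scale $\Lambda/a$, the device of cutting off a test function where $\Lambda$ doubles, and the interpretation of $\ml Q_{a,n}$ as a frequency integral. No result of that paper is assumed. We rely only on Plancherel's theorem and the basic theory of ordinary differential equations.

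\medskip\paragraph{Notation.}
The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$ and $a$, and never on $u_1$. We use $\widehat f(\xi):=\int_{\mb R^n}\mathrm e^{-\mathrm ix\cdot\xi}f(x)\dd x$ and $\|f\|_{L^2\cap L^1}:=\|f\|_{L^2}+\|f\|_{L^1}$.

\section{Main results}

\subsection{Sharp \texorpdfstring{$L^2$}{L2} estimates}

\begin{theorem}[Upper estimate]\label{thm:upper}
Suppose that $a$ satisfies \eqref{eq:A1} and \eqref{eq:A2} with $m=2$. Then, for every $u_1\in L^2\cap L^1$ and every $t\geqslant1$,
\begin{align*}
\|u(t,\cdot)\|_{L^2}\lesssim\ml G_{a,n}(t)\|u_1\|_{L^2\cap L^1}.
\end{align*}
\end{theorem}

The function $\widehat u_1$ is continuous and $\widehat u_1(0)=P_{u_1}$. If $P_{u_1}\neq0$, we can therefore fix, as in \cite{AC}, a radius $\rho\in(0,1]$ with
\begin{align}\label{eq:rho}
|\widehat u_1(\xi)|\geqslant\tfrac12|P_{u_1}|\ \ \mbox{for}\ \ |\xi|\leqslant\rho.
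\end{align}

\begin{theorem}[Sharp estimate]\label{thm:sharp}
Suppose that $a$ satisfies \eqref{eq:A1} and \eqref{eq:A2} with $m=2$. There is $\kappa\geqslant0$, depending only on $a$, such that for every $u_1\in L^2\cap L^1$ with $P_{u_1}\neq0$ and every $t\geqslant1$,
\begin{align*}
\rho^{\frac{n+\kappa}{2}}\,\ml G_{a,n}(t)|P_{u_1}|\lesssim\|u(t,\cdot)\|_{L^2}\lesssim\ml G_{a,n}(t)\|u_1\|_{L^2\cap L^1}.
\end{align*}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems~2.1 and~2.2]{AC}. There the lower bound requires $m=3$, and both its constant and its starting time may depend on $u_1$. Section~\ref{sec:examples} shows that the class of speeds in Theorem~\ref{thm:sharp} is strictly larger.
\end{remark}

The speed $(1+t)^{-1}$ violates \eqref{eq:A2} and has a different rate \cite[Theorem~2.4]{AC}. We include this case for completeness. Its proof is a condensed form of the explicit computation in \cite{AC}.

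\begin{theorem}[Endpoint estimate]\label{thm:endpoint}
Take $a(t)=(1+t)^{-1}$ and $u_1\in L^2\cap L^1$ with $P_{u_1}\neq0$. After a time depending only on $\rho$,
\begin{align*}
t(\ln t)^{-\frac n4}|P_{u_1}|\lesssim\|u(t,\cdot)\|_{L^2}\lesssim t(\ln t)^{-\frac n4}\|u_1\|_{L^2\cap L^1}.
\end{align*}
\end{theorem}

From here to the end of Section~\ref{sec:lower}, we assume \eqref{eq:A1} and \eqref{eq:A2} with $m=2$.

\subsection{The sharp rate as a single integral}

Put $h:=\Lambda/a$. By \eqref{eq:A2}, the function $ha'/a$ is bounded. Since $h'=1-ha'/a$, it follows that
\begin{align}\label{eq:h}
h(t)\lesssim1+t.
\end{align}
Define a weight $w$ on $[1,+\infty)$ and a profile $H$ by
\begin{align*}
w(\Lambda(t)):=(1+t)^2a(t)\ \ \mbox{and}\ \ H(t,r):=w\bigl(\min\{\Lambda(t),1/r\}\bigr)\ \ \mbox{for}\ \ 0<r\leqslant1.
\end{align*}
At $y=\Lambda(t)$ we have
\begin{align*}
\frac{yw'(y)}{w(y)}=\frac{2h(t)}{1+t}+\frac{h(t)a'(t)}{a(t)},
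\end{align*}
which is bounded in absolute value by some constant $\kappa$. Hence $w$ takes comparable values at comparable points, and
\begin{align}\label{eq:dilation}
\lambda^{\kappa}H(t,r)\leqslant H(t,\lambda r)\leqslant\lambda^{-\kappa}H(t,r)\ \ \mbox{for}\ \ 0<\lambda\leqslant1.
\end{align}
Splitting the next integral at $r=1/\Lambda(t)$ and substituting $r=1/\Lambda(s)$ in the upper part gives
\begin{align}\label{eq:rate}
\int_0^1H(t,r)r^{n-1}\dd r=\frac{(1+t)^2a(t)}{n\Lambda(t)^n}+\ml Q_{a,n}(t)\approx a(t)\,\ml G_{a,n}(t)^2\ \ \mbox{for}\ \ t\geqslant1.
\end{align}

\subsection{The role of the Poincar\'e inequality}

The condition \eqref{eq:A1} is used only in the following lemma.

\begin{lemma}\label{lem:moment}
There is $M\geqslant1$ such that
\begin{align}\label{eq:moment}
\int_0^ts^2a(s)^2\dd s\leqslant Mt^2a(t)\Lambda(t)\ \ \mbox{for}\ \ t\geqslant0.
\end{align}
\end{lemma}

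\begin{proof}
For $t\leqslant1$ this holds because $a\approx1$ on $[0,1]$. Let $t\geqslant1$, and define $T$ by $\Lambda(T)=2\Lambda(t)$. Since $|(\ln a)'|\lesssim(\ln\Lambda)'$, we have $a\lesssim a(t)$ on $[t,T]$. Thus $\Lambda(t)=\int_t^Ta(s)\dd s\lesssim(T-t)a(t)$, that is, $T-t\gtrsim h(t)$. Apply \eqref{eq:A1} to the function that equals $s$ on $[0,t]$ and decreases linearly to zero on $[t,T]$. As $h(t)\lesssim t$ by \eqref{eq:h}, the result is
\[
\int_0^ts^2a(s)^2\dd s\lesssim\Lambda(t)^2\left(t+\frac{t^2}{T-t}\right)\lesssim\frac{t^2\Lambda(t)^2}{h(t)}=t^2a(t)\Lambda(t).\qedhere
\]
\end{proof}

\section{The general upper estimate}

Let $K=K(t,r)$ be the solution of
\begin{align}\label{eq:K}
K_{tt}+a(t)^2r^2K=0,\ \ K(0,r)=0,\ \ K_t(0,r)=1.
\end{align}
The solution of \eqref{eq:problem} is given by $\widehat u(t,\xi)=K(t,|\xi|)\widehat u_1(\xi)$, so
\begin{align}\label{eq:Plancherel}
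\|u(t,\cdot)\|_{L^2}^2=(2\pi)^{-n}\int_{\mb R^n}K(t,|\xi|)^2|\widehat u_1(\xi)|^2\dd\xi.
\end{align}
We fix the constants
\begin{align*}
\varepsilon:=\frac{1}{4\sqrt M}\leqslant\frac14\ \ \mbox{and}\ \ r_0:=\frac{\varepsilon}{\Lambda(1)}.
\end{align*}
For $0<r\leqslant r_0$, the entrance time $t_r\geqslant1$ is defined by $r\Lambda(t_r)=\varepsilon$.

\subsection{The low-frequency zone}

\begin{lemma}\label{lem:low}
If $r\Lambda(t)\leqslant4\varepsilon$, then
\begin{align*}
\frac t2\leqslant K(t,r)\leqslant t\ \ \mbox{and}\ \ |K_t(t,r)|\leqslant1+\frac{t}{h(t)}.
\end{align*}
\end{lemma}

\begin{proof}
The hypothesis means that $Mr^2\Lambda(t)^2\leqslant1$. Set $k(t):=K(t,r)/t$, extended continuously by $k(0)=1$. The function $t^2k'=tK_t-K$ vanishes at $t=0$ and has derivative $tK_{tt}$. Therefore
\begin{align*}
k'(t)=-\frac{r^2}{t^2}\int_0^ts^2a(s)^2k(s)\dd s.
\end{align*}
Up to its first zero, $k$ is thus nonincreasing, so that $0\leqslant k\leqslant1$. For such times \eqref{eq:moment} and $\Lambda'=a$ give
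\begin{align*}
0\leqslant-k'(t)\leqslant Mr^2a(t)\Lambda(t),\ \ \mbox{and hence}\ \ k(t)\geqslant1-\tfrac12Mr^2\Lambda(t)^2.
\end{align*}
Consequently $k$ has no zero while $Mr^2\Lambda(t)^2\leqslant1$, and in this range $\frac12\leqslant k\leqslant1$ and $|k'|\leqslant1/h$. The lemma follows from $K=tk$ and $K_t=k+tk'$.
\end{proof}

\subsection{The amplitude in the hyperbolic zone}

For $r>0$, the pair $(K,K_t)$ never vanishes. We can therefore write
\begin{align}\label{eq:polar}
X:=\sqrt a\,K=\sqrt F\sin\theta\ \ \mbox{and}\ \ Y:=\frac{K_t}{r\sqrt a}=\sqrt F\cos\theta,
\end{align}
where $F=F(t,r)>0$ and $\theta=\theta(t,r)$ are $\ml C^1$ in $t$, and $\theta(0,r)=0$. Equation \eqref{eq:K} reads $X_t=arY+\frac{a'}{2a}X$ and $Y_t=-arX-\frac{a'}{2a}Y$. Since $F=X^2+Y^2$ and $F\partial_t\theta=X_tY-XY_t$, we obtain
\begin{align}\label{eq:system}
\partial_t\theta=ar+\frac{a'}{2a}\sin2\theta\ \ \mbox{and}\ \ \partial_t\ln F=-\frac{a'}{a}\cos2\theta.
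\end{align}

\begin{lemma}[Amplitude]\label{lem:amplitude}
If $r\geqslant r_0$ and $t\geqslant0$, then $F(t,r)\lesssim1$. If $0<r\leqslant r_0$ and $t\geqslant t_r$, then
\begin{align}\label{eq:amplitude}
F(t,r)\approx w(1/r)\approx H(t,r).
\end{align}
\end{lemma}

\begin{proof}
We remove the oscillating term in $\partial_t\ln F$ by the usual first-order correction. With $b:=a'/(2ra^2)$, the system \eqref{eq:system} gives
\begin{align*}
\partial_t\bigl(\ln F+b\sin2\theta\bigr)=\left(\partial_tb+\frac{a'}{a}\,b\cos2\theta\right)\sin2\theta.
\end{align*}
Here $\partial_tb=a''/(2ra^2)-(a')^2/(ra^3)$. By \eqref{eq:A2}, we have $|b|\lesssim1/(r\Lambda)$, and the right-hand side is $O\bigl(a/(r\Lambda^2)\bigr)$. Integration yields
\begin{align}\label{eq:invariance}
\left|\ln\frac{F(t,r)}{F(s,r)}\right|\lesssim\frac{1}{r\Lambda(s)}\ \ \mbox{for}\ \ 0\leqslant s\leqslant t.
\end{align}
For $r\geqslant r_0$, take $s=0$ and note that $F(0,r)=1/(a(0)r^2)\lesssim1$.

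For $r\leqslant r_0$, take $s=t_r$. At that time $1/(ar)=h/\varepsilon$, so
\begin{align*}
F=a\bigl(K^2+\varepsilon^{-2}h^2K_t^2\bigr).
\end{align*}
By Lemma~\ref{lem:low}, \eqref{eq:h} and $t_r\geqslant1$, we also have $K\approx1+t_r$ and $h|K_t|\leqslant h+t_r\lesssim1+t_r$ at that time. Hence, for $t\geqslant t_r$,
\begin{align*}
F(t,r)\approx F(t_r,r)\approx(1+t_r)^2a(t_r)=w(\varepsilon/r).
\end{align*}
Since $\varepsilon/r\leqslant\min\{\Lambda(t),1/r\}\leqslant1/r$, the values of $w$ at these three points are comparable, and \eqref{eq:amplitude} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For $0<r\leqslant r_0$ we have $a(t)K(t,r)^2\lesssim H(t,r)$. Indeed, if $t\leqslant t_r$, then $H(t,r)=(1+t)^2a(t)$ and Lemma~\ref{lem:low} applies. If $t\geqslant t_r$, we use $aK^2\leqslant F$ and \eqref{eq:amplitude}. For $r\geqslant r_0$ we have $aK^2\leqslant F\lesssim1$. Inserting these bounds and $|\widehat u_1|\leqslant\|u_1\|_{L^1}$ in \eqref{eq:Plancherel}, we find
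\begin{align*}
a(t)\|u(t,\cdot)\|_{L^2}^2\lesssim\|u_1\|_{L^1}^2\int_0^1H(t,r)r^{n-1}\dd r+\|u_1\|_{L^2}^2.
\end{align*}
The theorem follows from \eqref{eq:rate}, because $a(t)\ml G_{a,n}(t)^2\geqslant\ml Q_{a,n}(1)>0$ for $t\geqslant1$.\qed

\section{The matching lower estimate}\label{sec:lower}

We have $aK^2=F\sin^2\theta$, and the estimate \eqref{eq:amplitude} for $F$ is already two-sided. It remains to show that $\theta$ does not linger near multiples of $\pi$ as the frequency varies.

\subsection{The frequency derivative of the phase}

\begin{lemma}[Phase]\label{lem:phase}
If $0<r\leqslant r_0$ and $r\Lambda(t)\geqslant2\varepsilon$, then $\partial_r\theta(t,r)\approx\Lambda(t)$.
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:system} is a scalar equation for $\theta$ whose right-hand side is $\ml C^1$ in $(t,\theta,r)$. So $\theta$ is $\ml C^1$ in $r$, and
\begin{align*}
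\partial_t(\partial_r\theta)=a+\frac{a'}{a}\cos(2\theta)\,\partial_r\theta=a-(\partial_t\ln F)\,\partial_r\theta,\ \ \ \partial_r\theta(0,r)=0.
\end{align*}
In other words $\partial_t(F\partial_r\theta)=aF$, which proves the identity \eqref{eq:key}.

We split the integral in \eqref{eq:key} at $t_r$. Since $\Lambda(t_r)\leqslant\frac12\Lambda(t)$, the estimate \eqref{eq:amplitude} gives
\begin{align*}
\int_{t_r}^taF\dd s\approx w(1/r)\bigl(\Lambda(t)-\Lambda(t_r)\bigr)\approx w(1/r)\Lambda(t).
\end{align*}
For the other part, \eqref{eq:K} and \eqref{eq:polar} imply
\begin{align*}
aF=2a^2K^2+r^{-2}\partial_t(KK_t)\ \ \mbox{and}\ \ |KK_t|\leqslant rF.
\end{align*}
Using Lemma~\ref{lem:low}, then \eqref{eq:moment} and \eqref{eq:amplitude}, we obtain
\begin{align*}
0\leqslant\int_0^{t_r}aF\dd s\leqslant2\int_0^{t_r}s^2a(s)^2\dd s+\frac{F(t_r,r)}{r}\lesssim\frac{w(1/r)}{r}\lesssim w(1/r)\Lambda(t).
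\end{align*}
Now add the two parts and divide by $F(t,r)\approx w(1/r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Only the lower bound is left. Fix $t\geqslant1$. We claim that
\begin{align}\label{eq:block}
a(t)\int_{R/2}^RK(t,r)^2r^{n-1}\dd r\gtrsim\int_{R/2}^RH(t,r)r^{n-1}\dd r\ \ \mbox{for}\ \ 0<R\leqslant r_0.
\end{align}
If $R\Lambda(t)\leqslant4\varepsilon$, Lemma~\ref{lem:low} gives $aK^2\geqslant\frac1{16}(1+t)^2a=\frac1{16}H$ on $[R/2,R]$, and the claim holds.

If $R\Lambda(t)>4\varepsilon$, Lemma~\ref{lem:phase} applies on all of $[R/2,R]$. Thus $\theta(t,\cdot)$ maps this interval increasingly onto an interval $J$ of length $\ell\approx R\Lambda(t)\gtrsim1$. Changing variables,
\begin{align*}
\int_{R/2}^R\sin^2\theta(t,r)\dd r\approx\frac{1}{\Lambda(t)}\int_J\sin^2y\dd y\geqslant\frac{\ell-|\sin\ell|}{2\Lambda(t)}\gtrsim\frac{\ell}{\Lambda(t)}\approx R.
\end{align*}
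By \eqref{eq:amplitude} and \eqref{eq:dilation}, both $F(t,r)r^{n-1}$ and $H(t,r)r^{n-1}$ are comparable to $H(t,R)R^{n-1}$ on $[R/2,R]$. Since $aK^2=F\sin^2\theta$, this proves \eqref{eq:block}.

Put $\lambda:=\rho r_0$ and sum \eqref{eq:block} over $R=2^{-j}\lambda$, $j\geqslant0$. With \eqref{eq:Plancherel}, \eqref{eq:rho} and \eqref{eq:dilation}, this gives
\begin{align*}
a(t)\|u(t,\cdot)\|_{L^2}^2&\gtrsim|P_{u_1}|^2\int_0^\lambda H(t,r)r^{n-1}\dd r
=\lambda^n|P_{u_1}|^2\int_0^1H(t,\lambda r)r^{n-1}\dd r\\
&\geqslant\lambda^{n+\kappa}|P_{u_1}|^2\int_0^1H(t,r)r^{n-1}\dd r.
\end{align*}
By \eqref{eq:rate}, the last integral is comparable to $a(t)\ml G_{a,n}(t)^2$. As $r_0$ depends only on $a$, the theorem is proved.\qed

\section{The endpoint speed}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
In the variable $\sigma:=\ln(1+t)$, equation \eqref{eq:K} with $a(t)=(1+t)^{-1}$ becomes $K_{\sigma\sigma}-K_\sigma+r^2K=0$, with $K=0$ and $K_\sigma=1$ at $\sigma=0$. Hence
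\begin{align*}
K=\mathrm e^{\sigma/2}\int_0^\sigma\cosh(\mu y)\dd y,\ \ \mbox{where}\ \ \mu:=\sqrt{\tfrac14-r^2}
\end{align*}
is imaginary for $r>\frac12$. Let $\sigma\geqslant1$. For $r\geqslant\frac14$ we have $|\operatorname{Re}\mu|\leqslant\frac{\sqrt3}{4}<\frac12$, so
\begin{align*}
|K|\leqslant\sigma\,\mathrm e^{(\frac12+\frac{\sqrt3}{4})\sigma}\lesssim\mathrm e^\sigma\sigma^{-\frac n4}.
\end{align*}
For $r\leqslant\frac14$ we have $\frac{\sqrt3}{4}\leqslant\mu\leqslant\frac12$, so $K\approx\mathrm e^{(\frac12+\mu)\sigma}$. Since $\frac12-\mu=r^2/(\frac12+\mu)$ lies between $r^2$ and $2r^2$,
\begin{align*}
\mathrm e^{\sigma}\mathrm e^{-2r^2\sigma}\lesssim K\lesssim\mathrm e^{\sigma}\mathrm e^{-r^2\sigma}\ \ \mbox{for}\ \ r\leqslant\tfrac14.
\end{align*}
The upper bound now follows from \eqref{eq:Plancherel} and $\int_{\mb R^n}\mathrm e^{-2|\xi|^2\sigma}\dd\xi\approx\sigma^{-n/2}$. Once $\sigma^{-1/2}\leqslant\min\{\rho,\frac14\}$, we have $K|\widehat u_1|\gtrsim\mathrm e^\sigma|P_{u_1}|$ on the ball $|\xi|\leqslant\sigma^{-1/2}$. Restricting \eqref{eq:Plancherel} to this ball gives the lower bound.
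\end{proof}

\section{Examples}\label{sec:examples}

The rate $\ml G_{a,n}$ is computed in \cite[Section~6]{AC} for several families of speeds, all of which satisfy \eqref{eq:A2} with $m=3$. The following family does not. Let
\begin{align*}
a(t)=2(1+t)^\alpha+(1+t)^{\alpha-2}\sin t\ \ \mbox{with}\ \ \alpha>-1.
\end{align*}
Then $a(t)\approx(1+t)^\alpha$ and $\Lambda(t)\approx(1+t)^{\alpha+1}$. The condition \eqref{eq:A1} follows from the bounds $|\varphi(s)|^2\leqslant s\|\varphi'\|_{L^2(0,T)}^2$ and $\int_0^Tsa(s)^2\dd s\lesssim\Lambda(T)^2$. Moreover, $|a^{(k)}(t)|\lesssim(1+t)^{\alpha-k}$ for $k=1,2$, whereas
\begin{align*}
a'''(t)=-(1+t)^{\alpha-2}\cos t+O\bigl((1+t)^{\alpha-3}\bigr).
\end{align*}
So \eqref{eq:A2} holds with $m=2$ and fails with $m=3$.

Set $\nu:=(n-1)(\alpha+1)$. For $t\geqslant2$ we have $\ml Q_{a,n}(t)\approx\int_0^t(1+s)^{-\nu}\dd s$ and $t^2a(t)\Lambda(t)^{-n}\approx t^{1-\nu}$. By Theorem~\ref{thm:sharp}, if $u_1\in L^2\cap L^1$ and $P_{u_1}\neq0$, the exact order of $\|u(t,\cdot)\|_{L^2}$ is
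\begin{align*}
\ml G_{a,n}(t)\approx
\begin{cases}
t^{1-\frac n2(\alpha+1)}&\text{if}\ \ \nu<1,\\
t^{-\frac\alpha2}(\ln t)^{\frac12}&\text{if}\ \ \nu=1,\\
t^{-\frac\alpha2}&\text{if}\ \ \nu>1.
\end{cases}
\end{align*}

\end{document}
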